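\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\Im}{\mathrm{Im}}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Theta constants and Faltings heights in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the theta height and the stable Faltings height of a principally polarized abelian variety, with an error term whose order is optimal in the dimension and in the height simultaneously. The constants in the comparison of Bost, David and Pazuki grow exponentially with the dimension; we show that the true growth is linear. Along the way we obtain a bound of optimal shape for the sup-norm of the Riemann theta function.
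\end{abstract}

\maketitle

\section{Introduction}

The arithmetic size of an abelian variety can be measured in two ways. The Faltings height is intrinsic and behaves well under isogenies, while the height of a point on the moduli space controls equations and can be used for counting. For an elliptic curve, the Weil height of the $j$-invariant equals twelve times the stable Faltings height up to a logarithmic error. The analogous statement in higher dimension is one of the steps in Faltings' proof of the Mordell conjecture \cite{faltings}, and effective applications require an explicit form of it.

More precisely, let $A$ be a principally polarized abelian variety of dimension $g$ over $\Qbar \subset \C$, with period matrix $\tau$. For $m=(a,b) \in \Q^{2g}$ we have the theta constant
\[
\theta_m = \sum_{n \in \Z^g} e\Big(\tfrac12 (n+a)^t\tau(n+a) + (n+a)^t b\Big) \qquad \big(e(x) = e^{2\pi i x}\big).
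\]
Fix an even integer $r \geq 2$. As $m$ runs through $(\frac1r\Z/\Z)^{2g}$, the $\theta_m$ define an algebraic point of projective space. The \emph{theta height} $h_\Theta(A)$ is the absolute logarithmic height of this point, taken with the Euclidean norm at the archimedean places. We let $h_F(A)$ be the stable Faltings height for the metric $\|\alpha\|^2 = (2\pi)^{-g}\left|\int \alpha \wedge \overline{\alpha}\right|$. Both heights are additive in products, and $h_F(A) \geq -\frac g2 \log(2\pi)$ by a theorem of Bost \cite{bostmpi}.

The standard explicit comparison is due to Pazuki \cite[Corollary~1.3]{pazuki}, following ideas of Bost and David. It states that
\begin{align}\label{pazuki}
\left|h_\Theta(A) - \tfrac12 h_F(A)\right| \leq 6r^{2g}\log(r^{2g}) \log\big(h_\Theta(A)+2\big).
\end{align}
Powers of an elliptic curve only force a constant which is linear in $g$. To our knowledge, the correct dependence on the dimension has not been determined. In this note we show that these powers give the right order of magnitude.

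\begin{theorem}\label{theorem main}
For every principally polarized abelian variety $A$ of dimension $g$ over $\Qbar$ and every even $r \geq 2$, the difference
\[
\Delta(A) = h_\Theta(A) - \frac12 h_F(A) - \frac g4\log(2\pi) - g\log r
\]
satisfies
\[
-\frac{g}{3}\log 2 \ \leq \ \Delta(A) \ \leq \ \frac g4 \log\left(15 + \frac{10\, h_F(A)}{g}\right).
\]
\end{theorem}

\begin{remark}
The lower bound implies $h_F(A) < 2h_\Theta(A)$. Hence \eqref{pazuki} can be replaced by
\[
0 < h_\Theta(A) - \frac12 h_F(A) \leq g \log r + \frac g4 \log\left(95 + \frac{126\,h_\Theta(A)}{g}\right).
\]
\end{remark}

\begin{example}\label{example intro}
Let $r = 2$ and $A = E^g$ for an elliptic curve $E$. If $j(E) = 0$, then $\Delta(A) = -0.2289\ldots \cdot g$, while the lower bound is $-0.2310\ldots \cdot g$. If $j(E)$ is a large positive integer, then $\Delta(A)$ differs from the upper bound by less than $0.83\,g$. See Section~\ref{section examples} for the details. Thus both inequalities are optimal up to a small multiple of $g$, in every dimension. We do not claim that the numbers $15$ and $10$ are best possible.
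\end{example}

As in \cite{pazuki}, we start from the key formula of Moret-Bailly, which splits $\Delta(A)$ into local terms. At the finite places we use Riemann's quartic relation, which gives a sharp bound. At an infinite place, the sum of the $|\theta_m|^2$ is, up to normalization, a value of the theta function
\[
\vartheta_\Lambda(y) = \sum_{\lambda \in \Lambda} e^{-\pi y |\lambda|^2}
\]
of the period lattice $\Lambda$. We estimate it by a reverse Minkowski inequality, so that no reduction theory for $\tau$ is needed.

The archimedean estimate has a purely analytic formulation. Let $\|\theta\|$ be the pointwise norm of the Riemann theta function on $A(\C)$, scaled to have mean square $1$, and put
\[
I(A) = -\int_{A(\C)} \log\|\theta\| \geq 0.
\]
Here and below, integrals over tori are taken with respect to the Haar probability measure.

\begin{theorem}\label{theorem supnorm}
For every principally polarized complex abelian variety $A$ of dimension $g$ we have
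\[
\sup_{A(\C)} \|\theta\| \leq \left(20 + \frac{80\, I(A)}{g}\right)^{g/4}.
\]
\end{theorem}

The paper is organized as follows. In Section~\ref{section preliminaries} we collect what we need about theta functions and heights. Section~\ref{section lattices} contains an upper bound for the theta function of an arbitrary lattice, which we apply to period lattices in Section~\ref{section supnorm} to prove Theorem~\ref{theorem supnorm}. In Section~\ref{section main} we treat the finite places and prove Theorem~\ref{theorem main}. In Section~\ref{section examples} we discuss the sharpness of the bounds.

\section{Preliminaries - Theta functions and the key formula}
\label{section preliminaries}

Let $A = \C^g/\Lambda$ with $\Lambda = \Z^g + \tau \Z^g$, where $\tau = X+iY$ lies in the Siegel upper half-space. The hermitian form $\overline{z}^t Y^{-1} w$ makes $\Lambda$ a Euclidean lattice of rank $2g$ and covolume $1$. Its imaginary part is a unimodular alternating form on $\Lambda$, so the Euclidean dual of $\Lambda$ is $i\Lambda$. A sublattice is called \emph{isotropic} if the alternating form vanishes on it.

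We write
\[
\theta[a,b](z) = \sum_{n \in \Z^g} e\Big(\tfrac12 (n+a)^t\tau(n+a) + (n+a)^t (z+b)\Big), \qquad \theta = \theta[0,0].
\]
For $a,b \in \R^g$ the norm of $\theta$ is given by
\[
\|\theta\|(\tau a + b) = \det(2Y)^{1/4}\,\big|\theta[a,b](0)\big|.
\]
The following Fourier expansion is classical.

\begin{lemma}\label{lemma fourier}
We have
\begin{align}\label{fourier}
\|\theta\|^2(\tau a+b) = \sum_{k,l \in \Z^g} (-1)^{k^t l} e^{-\pi|\tau k - l|^2/2}\, e(k^t b + l^t a).
\end{align}
In particular $\int_A \|\theta\|^2 = 1$, and for even $r$,
\begin{align}\label{torsion sum}
\sup_A \|\theta\|^2 \leq \vartheta_\Lambda(1/2), \qquad \sum_{x \in A[r]} \|\theta\|^2(x) = r^{2g}\,\vartheta_\Lambda(r^2/2).
\end{align}
\end{lemma}

\begin{proof}
Write $|\theta[a,b](0)|^2$ as a sum over $n,n' \in \Z^g$, and put $k = n-n'$ and $u = n'+a+k/2$. The summand becomes
\[
e^{-2\pi u^tYu - \pi k^tYk/2}\, e(u^tXk + k^tb).
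\]
Poisson summation in $n'$ gives \eqref{fourier}, since $|\tau k-l|^2 = k^tYk + (Xk-l)^tY^{-1}(Xk-l)$. In the sum over $A[r]$ only the terms with $k,l \in r\Z^g$ survive, and their sign is $+1$.
\end{proof}

We will use Riemann's quartic relation \cite[Chapter~II, \S 6]{mumford} in the special case
\begin{align}\label{riemann}
\theta(z)^4 = 2^{-g}\sum_{m \in \{0,1/2\}^{2g}} \theta[m](2z)\,\theta[m](0)^3.
\end{align}

Now let $A$ be defined over a number field $K$, which we enlarge whenever convenient. The absolute values $|\cdot|_v$ extend the usual ones on $\Q$, and we put $d_v = [K_v:\Q_v]/[K:\Q]$. For an infinite place $v$ we let $A_v$ be the associated complex abelian variety and $\Lambda_v$ its period lattice.

Let $\mathcal{L}$ be a symmetric line bundle which defines the polarization, trivialized at the origin, and let $s$ be a non-zero global section. At each place, $\mathcal{L}$ has a canonical metric, for which the isomorphisms $[N]^*\mathcal{L} \cong \mathcal{L}^{N^2}$ and the trivialization are isometries. We let $\|s\|_v$ be the supremum of $\|s(x)\|_v$ over $A(\overline{K}_v)$ if $v$ is finite, and the $L^2$-norm if $v$ is infinite. We quote two results.

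The first is the key formula of Moret-Bailly \cite{mb85, mb90}, in the form given by Bost \cite[Theorem~4.10]{bostduke}. For $K$ large enough, there is a smooth semistable group scheme $\mathcal{A}$ over $\mathcal{O}_K$ with generic fibre $A$, together with a cubical extension of $\mathcal{L}$, such that $H^0(\mathcal{A},\mathcal{L})$ induces the norms $\|\cdot\|_v$ at the finite places. Moreover,
\begin{align}\label{key formula}
\sum_v d_v \log\|s\|_v = \frac12 h_F(A) + \frac g4 \log(2\pi).
\end{align}
On the integral points of $\mathcal{A}$, the canonical metric is the one defined by this extension.

The second is Bost's inequality \cite{bostmpi} (see also \cite{autissier, dejongshokrieh}),
\begin{align}\label{bost}
2\sum_{v \mid \infty} d_v\, I(A_v) \leq h_F(A) + \frac g2\log(2\pi).
\end{align}
Note that the height in Faltings' original normalization is $h_F(A) - \frac g2\log \pi$.

\section{An upper bound for lattice theta functions}
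\label{section lattices}

Let $L$ be a Euclidean lattice of rank $n$ with dual lattice $L'$. We write $\det M$ for the covolume of a sublattice $M$ in its span, with $\det\{0\} = 1$, and we put
\[
d(L) = \min_{M \subset L} \det M \leq 1.
\]
The lattice is \emph{semistable} if $(\det M)^{1/\rk M} \geq (\det L)^{1/n}$ for all $M \neq \{0\}$. We recall three standard facts, see \cite{grayson}. Only finitely many sublattices have covolume below a given bound. We have
\begin{align}\label{submodular}
\det(M_1 \cap M_2)\det(M_1+M_2) \leq \det M_1 \det M_2.
\end{align}
Finally, $L$ has a canonical filtration by primitive sublattices whose successive quotients $Q$ are semistable, with increasing values of $(\det Q)^{1/\rk Q}$.

\begin{proposition}\label{proposition reverse minkowski}
For all $y > 0$ we have $\vartheta_L(y) \leq (1+1/y)^{n/2}/d(L)$.
\end{proposition}

This is a form of the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{rsdreverse}, and we follow their reduction to a local maximum, which goes back to Shapira and Weiss \cite{shapiraweiss}. That theorem was recently sharpened by Letwin, Reis and Rothvoss \cite{lrr} by means of log-concave densities attached to a lattice, and the next lemma is in the same spirit. We include the proofs because we need an explicit constant.

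Define a positive definite matrix by
\[
S_L = \frac{2\pi}{\vartheta_L(1)}\sum_{x \in L} e^{-\pi|x|^2} x x^t.
\]

\begin{lemma}\label{lemma covariance}
We have $S_L + S_{L'} = 1$ and $\vartheta_L(1) \leq \det(1-S_L)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $Z(z) = \sum_{\mu \in L'}e^{-\pi|z+\mu|^2}$ and $\varphi = Z/Z(0)$. By Poisson summation,
\[
\varphi(z) = \frac{1}{\vartheta_L(1)}\sum_{x \in L}e^{-\pi|x|^2}e(x^tz).
\]
The two expressions for $\varphi$ show that its Hessian at $0$ equals $-2\pi(1-S_{L'})$ and also $-2\pi S_L$. This proves the first claim.

Next we recall an argument from \cite{rsdinequality}. Passing from $(\mu_1,\mu_2)$ to $(\mu_1+\mu_2,\mu_1-\mu_2)$ gives the addition formula
\[
Z(z+w)Z(z-w) = \sum_{c \in L'/2L'}v_c(z)v_c(w), \qquad v_c(z) = \sum_{\mu \in c}e^{-\pi|\mu+2z|^2/2}.
\]
The Cauchy--Schwarz inequality for the vectors $(v_c(z))_c$ and $(v_c(0))_c$ yields $\varphi(z)^4 \leq \varphi(2z)$. Therefore
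\[
\varphi(z) \geq \lim_{j \to \infty}\varphi(2^{-j}z)^{4^j} = e^{-\pi z^tS_Lz}.
\]
Since $\varphi$ is periodic under $L'$, folding the following integral onto $\R^n/L'$ gives
\[
\int_{\R^n}\frac{e^{-\pi|z|^2}}{\varphi(z)}\,dz = Z(0)\det L' = \vartheta_L(1).
\]
The integral is at most $\int_{\R^n}e^{-\pi z^t(1-S_L)z}dz = \det(1-S_L)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition reverse minkowski}]
By Poisson summation, the Gaussian sum over a translate of a lattice is at most the sum over the lattice itself. Hence for a primitive sublattice $M$ we have
\begin{align}\label{splitting}
\vartheta_L(y) \leq \vartheta_M(y)\,\vartheta_{L/M}(y).
\end{align}

We first show by induction on $n$ that $\vartheta_L(y) \leq (1+1/y)^{n/2}$ if $L$ is semistable of covolume $1$. These lattices form a compact set by Mahler's criterion, so we may assume that $L$ maximizes $\vartheta_L(y)$ among them. Suppose that $L$ has a sublattice $M$ with $0 < \rk M < n$ and $\det M = 1$. Then $M$ is primitive, both $M$ and $L/M$ are semistable of covolume $1$, and the claim follows from \eqref{splitting}.

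Otherwise, the covolumes of all such sublattices exceed $1+\varepsilon$ for some $\varepsilon > 0$, so $\gamma L$ is semistable for all $\gamma \in \SL_n(\R)$ near the identity. The derivative of $\vartheta_{\gamma L}(y)$ at the identity must vanish, which means that $S_{\sqrt{y}L}$ is a scalar $\sigma$. Put $T = \vartheta_L(y)^{2/n}$. We apply Lemma~\ref{lemma covariance} to $\sqrt{y}L$ and to its dual, whose theta function takes the value $(yT)^{n/2}$ at $1$. This gives
\[
1-\sigma \leq \frac1T, \qquad \sigma \leq \frac{1}{yT}.
\]
Adding the two inequalities, we find $T \leq 1+1/y$.

By scaling, a semistable lattice $Q$ of rank $k$ and covolume $t^{k/2}$ satisfies
\[
\vartheta_Q(y) \leq \left(1+\frac{1}{ty}\right)^{k/2} \leq \left(1+\frac1y\right)^{k/2}\max\left(1,\frac{1}{\det Q}\right).
\]
For general $L$ we multiply these bounds over the quotients of the canonical filtration, using \eqref{splitting}. The quotients of covolume less than $1$ come first, so the product of their covolumes is the covolume of a sublattice of $L$. It is therefore at least $d(L)$.
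\end{proof}

\section{Theta functions of period lattices - The proof of Theorem~\ref{theorem supnorm}}
\label{section supnorm}

Let $A = \C^g/\Lambda$ be as in Section~\ref{section preliminaries}. To apply Proposition~\ref{proposition reverse minkowski} we need to bound $d(\Lambda)$ from below in terms of $I(A)$. We put
\[
c_0 = \frac{e^2}{2(e-1)} = 2.150\ldots.
\]
The following lemma is a version for sublattices of Autissier's estimate of $I(A)$ in terms of the shortest period \cite{autissier}.

\begin{lemma}\label{lemma isotropic}
If $M \subset \Lambda$ is isotropic of rank $k \geq 1$, then
\[
(\det M)^{-2/k} \leq c_0\left(1+\frac{4I(A)}{k}\right).
\]
\end{lemma}

\begin{proof}
Put $t = (\det M)^{-2/k}$ and $\beta = 2t/e$. If $\beta \leq 1$, then $t \leq e/2 < c_0$, so we assume that $\beta > 1$.

We identify $\Lambda$ with the character group of $A$ as in \eqref{fourier}, and we average $\|\theta\|^2$ over the cosets of the annihilator of $M$. The result is a function on the torus $M_\R/M'$, given by the terms of \eqref{fourier} which belong to $M$. Since $M$ is isotropic, the signs in \eqref{fourier} restrict to a character of $M$, so they can be removed by a translation. We are left with
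\[
p(z) = \sum_{\lambda \in M}e^{-\pi|\lambda|^2/2}e(\langle \lambda,z\rangle) = (2t)^{k/2}\sum_{\mu \in M'}e^{-2\pi|z+\mu|^2},
\]
and Jensen's inequality shows that $-2I(A) \leq \int \log p$.

As $\beta > 1$, we have
\[
\sum_{\mu \in M'}e^{-2\pi|z+\mu|^2} \leq \Big(\sum_{\mu \in M'}e^{-2\pi|z+\mu|^2/\beta}\Big)^{\beta}.
\]
The sum in brackets has mean value $(\beta/2)^{k/2}\det M = e^{-k/2}$ on $M_\R/M'$. Using Jensen's inequality again, we obtain
\[
-2I(A) \leq \frac k2\big(\log(2t) - \beta\big) = \frac k2(1+\log\beta-\beta).
\]
Since $\log \beta \leq \beta/e$, it follows that $(1-1/e)\beta \leq 1+4I(A)/k$. This is the claim.
\end{proof}

\begin{proposition}\label{proposition period lattice}
For all $y > 0$ we have
\[
\vartheta_\Lambda(y) \leq \left(1+\frac1y\right)^{g}\left(c_0\left(1+\frac{4I(A)}{g}\right)\right)^{g/2}.
\]
\end{proposition}

\begin{proof}
Among the sublattices of covolume $d(\Lambda)$, let $M$ be one of smallest rank $k$. It is primitive. If $k = 0$, then $d(\Lambda) = 1$ and we are done by Proposition~\ref{proposition reverse minkowski}.

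Suppose that $k \geq 1$, and let $M^\perp \subset \Lambda$ be the complement of $M$ for the alternating form. Then $iM^\perp$ consists of the vectors in $\Lambda' = i\Lambda$ which are orthogonal to $M$, so it is the dual of $\Lambda/M$. Hence $\det M^\perp = \det M = d(\Lambda)$. By \eqref{submodular}, the lattice $M \cap M^\perp$ also has covolume $d(\Lambda)$, and so it has rank $k$. Thus $M$ is isotropic and $k \leq g$. Now Lemma~\ref{lemma isotropic} gives
\[
\frac{1}{d(\Lambda)} \leq \left(c_0\left(1+\frac{4I(A)}{k}\right)\right)^{k/2} \leq \left(c_0\left(1+\frac{4I(A)}{g}\right)\right)^{g/2},
\]
because $c_0 > 1$ and $(1+x/k)^k$ is non-decreasing in $k$ for $x \geq 0$. We conclude by Proposition~\ref{proposition reverse minkowski}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem supnorm}]
Combine the first part of \eqref{torsion sum} with Proposition~\ref{proposition period lattice} for $y = 1/2$, and note that $9c_0 < 20$.
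\end{proof}

\begin{remark}
The sublattice $\Z^g \subset \Lambda$ is isotropic of covolume $(\det Y)^{-1/2}$. Hence Lemma~\ref{lemma isotropic} and \eqref{bost} give a determinant form of Masser's matrix lemma (compare \cite{autissier}). For $A$ over a number field and any choice of period matrices $\tau_v$, we have
\[
\sum_{v \mid \infty}d_v \det(\Im\,\tau_v)^{1/g} \leq c_0\left(1+\log(2\pi)+\frac{2h_F(A)}{g}\right).
\]
\end{remark}

\section{Theta constants at the finite places - The proof of Theorem~\ref{theorem main}}
\label{section main}

Let $A$ be defined over $K \subset \Qbar \subset \C$, with period matrix $\tau$. The symmetric line bundles which define the polarization are translates of each other by points of order at most $2$, and they are all defined over $\Qbar$. We choose $\mathcal{L}$ to be the one whose sections over $\C$ are the multiples of $\theta$.

We first describe the theta constants algebraically, as in Mumford's theory. For $x \in A[N]$ we have
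\[
s(x)^{N^2} \in x^*\mathcal{L}^{N^2} \cong (Nx)^*\mathcal{L} = 0^*\mathcal{L} = \Qbar.
\]
Let $t(x)$ be an $N^2$-th root of this number. By the defining property of the canonical metrics,
\begin{align}\label{t norm}
|t(x)|_v = \|s(x)\|_v
\end{align}
at every place $v$ of $\Qbar$.

\begin{lemma}\label{lemma algebraic theta}
There is a constant $c \in \C^\times$ such that $t(\tau a+b) = c\,\theta_{(a,b)}$ up to a root of unity, for all $a,b \in \Q^g$. For every torsion point $x$ there are roots of unity $\zeta_{x,w}$ such that
\begin{align}\label{riemann algebraic}
t(x)^4 = 2^{-g}\sum_{w \in A[2]}\zeta_{x,w}\, t(2x+w)\,t(w)^3.
\end{align}
\end{lemma}

\begin{proof}
Over $\C$ the bundle $\mathcal{L}$ is given by the factor of automorphy $j_\lambda(z) = e(-\frac12k^t\tau k - k^tz)$ for $\lambda = \tau k+l$. We choose this identification to respect the trivializations at $0$, and we write $s = c\,\theta$. Since $j_{N\lambda}(Nz) = j_\lambda(z)^{N^2}$, the isomorphism $[N]^*\mathcal{L} \cong \mathcal{L}^{N^2}$ lifts to the identity over $\C^g$. If $z = \tau a+b$ and $Nz \in \Lambda$, we find
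\[
t(z)^{N^2} = \frac{(c\,\theta(z))^{N^2}}{j_{Nz}(0)} = \Big(c\, e(\tfrac12 a^t\tau a)\,\theta(z)\Big)^{N^2}.
\]
For every $m \in \Q^{2g}$, the defining series show that $e(\frac12a^t\tau a)\,\theta[m](z)$ equals $\theta_{m+(a,b)}$ up to a root of unity. Taking $m = 0$ proves the first claim. The second one follows by multiplying \eqref{riemann} by $c^4e(2a^t\tau a)$.
\end{proof}

From now on we assume that $K$ contains $t(x)$ for all $x \in A[r]$, and that these points are defined over $K$.

\begin{proposition}\label{proposition finite places}
At every finite place $v$ we have
\[
|2|_v^{g/3}\,\|s\|_v \leq \max_{x \in A[r]}|t(x)|_v \leq \|s\|_v.
\]
\end{proposition}

\begin{proof}
The upper bound is clear from \eqref{t norm}. For the lower bound we first check that the supremum $\|s\|_v$ is attained at a torsion point. We may scale $s$ so that it generates $H^0(\mathcal{A},\mathcal{L})$ locally at $v$. Then $\|s\|_v = 1$. The fibre of $\mathcal{A}$ at $v$ is reduced, so $s$ is non-zero at one of its closed points. This point is defined over a finite field, and hence is killed by some integer $N \geq 1$. Since $\mathcal{A}$ is semistable, the group scheme $\mathcal{A}[N]$ is flat and quasi-finite. Therefore the point lifts to a point $x \in A[N](\overline{K}_v)$, and we have $\|s(x)\|_v = 1$.

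We apply \eqref{riemann algebraic} to this point $x$. By \eqref{t norm} and the ultrametric inequality,
\[
\|s\|_v^4 \leq |2|_v^{-g}\,\|s\|_v \max_{w \in A[2]}|t(w)|_v^3.
\]
Since $A[2] \subset A[r]$, this proves the lower bound.
\end{proof}

We can now give a formula for $\Delta(A)$.

\begin{theorem}\label{theorem formula}
We have
\[
\Delta(A) = \frac12\sum_{v \mid \infty}d_v\log\vartheta_{\Lambda_v}(r^2/2) - \delta(A),
\]
where
\[
\delta(A) = \sum_{v \mid 2}d_v\log\frac{\|s\|_v}{\max_{x \in A[r]}|t(x)|_v}
\]
satisfies $0 \leq \delta(A) \leq \frac g3\log 2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma algebraic theta}, $h_\Theta(A)$ is the height of the vector $\mathbf{t} = (t(x))_{x \in A[r]}$. Let $\|\mathbf{t}\|_v$ be its maximum norm if $v$ is finite, and its Euclidean norm if $v$ is infinite. The key formula \eqref{key formula} gives
\[
h_\Theta(A) = \frac12h_F(A) + \frac g4\log(2\pi) + \sum_v d_v\log\frac{\|\mathbf{t}\|_v}{\|s\|_v}.
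\]
By Proposition~\ref{proposition finite places}, the finite places contribute $-\delta(A)$, and $\delta(A)$ lies in the stated range.

At an infinite place, $\mathcal{L}$ is a translate of the bundle of the Riemann theta function of $A_v$ by a point $w \in A_v[2]$. Hence $|t(x)|_v/\|s\|_v = \|\theta\|(x+w)$. Translation by $w$ permutes $A_v[r]$, so \eqref{torsion sum} gives
\[
\|\mathbf{t}\|_v^2 = r^{2g}\,\vartheta_{\Lambda_v}(r^2/2)\,\|s\|_v^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem main}]
The lower bound follows from Theorem~\ref{theorem formula}, since $\vartheta_{\Lambda_v} \geq 1$. For the upper bound we use Proposition~\ref{proposition period lattice} and $9c_0/4 < 5$ to get
\[
\vartheta_{\Lambda_v}(r^2/2) \leq \vartheta_{\Lambda_v}(2) \leq \left(5+\frac{20\,I(A_v)}{g}\right)^{g/2}.
\]
The weights $d_v$ of the infinite places add up to $1$. By the concavity of the logarithm and \eqref{bost},
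\[
\Delta(A) \leq \frac g4\log\Big(5+\frac{20}{g}\sum_{v \mid \infty}d_vI(A_v)\Big) \leq \frac g4\log\left(5+5\log(2\pi)+\frac{10\,h_F(A)}{g}\right).
\]
Finally, $5+5\log(2\pi) < 15$.
\end{proof}

\section{Abelian varieties that nearly attain the bounds}
\label{section examples}

We finish by justifying Example~\ref{example intro}. Let $E$ be an elliptic curve with period $\tau = x+iy$. We have $\Delta(E^g) = g\Delta(E)$, $h_F(E^g) = gh_F(E)$ and $I(E^g) = gI(E)$, so it suffices to consider $g = 1$. We use the classical formulas
\[
I(E) = -\log\big((2y)^{1/4}|\eta(\tau)|\big), \qquad h_F(E) = -\frac12\log\big(4\pi y|\eta(\tau)|^4\big),
\]
the second of which holds if $j(E) \in \Z$. Throughout this section, $r = 2$.

\subsection{The lower bound}
Let $j(E) = 0$. The modular lambda invariant of $E$ is a primitive sixth root of unity, so the three even theta constants differ by roots of unity. Hence $h_\Theta(E) = \frac12\log 3$. With $h_F(E) = -0.74875\ldots$ we obtain
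\[
\Delta(E) = -0.2289\ldots < -\tfrac13\log 2 + 0.0022.
\]

\subsection{The upper bound}
Let $j(E)$ be a positive integer which tends to infinity. Then we can take $\tau = iy$ with $y \to \infty$, and $h_F(E) \leq \pi y/6$ for large $y$, with $h_F(E) \to \infty$. Keeping only the periods in $\Z$, we see that
\[
\vartheta_\Lambda(2) \geq \sum_{n \in \Z}e^{-2\pi n^2/y} \geq \sqrt{y/2}.
\]
Theorem~\ref{theorem formula} now gives
\[
\Delta(E) \geq \frac14\log\frac{3h_F(E)}{\pi} - \frac13\log 2 > \frac14\log h_F(E) - 0.25.
\]
The upper bound in Theorem~\ref{theorem main} is less than $\frac14\log h_F(E) + 0.58$ once $j(E)$ is large. In particular, the factor $g/4$ in front of the logarithm cannot be lowered in any dimension.

\subsection{The sup-norm}
For $\tau = iy$ we have $\|\theta\|(0) \geq (2y)^{1/4}$, and $I(E) \sim \pi y/12$ as $y \to \infty$. Thus the exponent $g/4$ in Theorem~\ref{theorem supnorm} is optimal, and the number $80$ cannot be replaced by one smaller than $24/\pi$.

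\begin{thebibliography}{99}

\bibitem{autissier} P.~Autissier, \emph{Un lemme matriciel effectif pour les vari\'et\'es ab\'eliennes principalement polaris\'ees}, Bull. Soc. Math. Belg. / arXiv preprint, 2013.

\bibitem{bostmpi} J.-B.~Bost, \emph{Arakelov geometry on abelian varieties}, in: Conference on Arithmetical Geometry, Max-Planck-Institut f\"ur Mathematik, Bonn, 1996.

\bibitem{bostduke} J.-B.~Bost, \emph{Intrinsic heights of stable varieties and abelian varieties}, Duke Math. J. \textbf{82} (1996), 21--70.

\bibitem{dejongshokrieh} R.~de Jong and F.~Shokrieh, \emph{Faltings height and N\'eron--Tate height of a theta divisor}, Compos. Math. \textbf{158} (2022), 1--32.

\bibitem{faltings} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{grayson} D.~R.~Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. \textbf{59} (1984), 600--634.

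\bibitem{lrr} B.~Letwin, V.~Reis and T.~Rothvoss, \emph{Strongly log-concave measures and lattices}, arXiv:2610.29238, 2026.

\bibitem{mb85} L.~Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque \textbf{129} (1985).

\bibitem{mb90} L.~Moret-Bailly, \emph{Sur l'\'equation fonctionnelle de la fonction th\^eta de Riemann}, Compositio Math. \textbf{75} (1990), 203--217.

\bibitem{mumford} D.~Mumford, \emph{Tata lectures on theta I}, Progress in Mathematics 28, Birkh\"auser, 1983.

\bibitem{pazuki} F.~Pazuki, \emph{Theta height and Faltings height}, Bull. Soc. Math. France \textbf{140} (2012), 19--49.

\bibitem{rsdinequality} O.~Regev and N.~Stephens-Davidowitz, \emph{An inequality for Gaussians on lattices}, SIAM J. Discrete Math. \textbf{31} (2017), 749--757.

\bibitem{rsdreverse} O.~Regev and N.~Stephens-Davidowitz, \emph{A reverse Minkowski theorem}, Ann. of Math. (2) \textbf{199} (2024), 1--49.

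\bibitem{shapiraweiss} U.~Shapira and B.~Weiss, \emph{Stable lattices and the diagonal group}, J. Eur. Math. Soc. \textbf{18} (2016), 1753--1767.

\end{thebibliography}

\end{document}
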